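\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\re}{Re}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}

\title[Minimal projections onto polynomials are not discrete]{Minimal projections onto algebraic polynomials of large degree are not discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A10, 41A35, 41A65, 47A58.}
\keywords{Minimal projection, Lebesgue function, Chalmers-Metcalf operator, finite carrier}

\begin{abstract}
We study minimal projections from the real or complex space $C[-1,1]$ onto the polynomials of degree at most $n$. No such projection is known explicitly for any $n \geq 3$. We prove that, for all sufficiently large $n$, none of them is carried by a finite set, or even by a set of Lebesgue measure zero. More precisely, the absolutely continuous part of every minimal projection $P$, restricted to an arbitrary fixed subinterval, has norm $(1-o(1))\|P\|$. Moreover, the Lebesgue function of $P$ is exactly equal to $\|P\|$ on a subset of positive measure of this subinterval. In consequence, no Chalmers-Metcalf functional for this problem is a finite or countable convex combination of norming pairs.
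\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real or complex normed space and let $Y \subseteq X$ be a finite-dimensional subspace. The \emph{relative projection constant} $\lambda(Y,X)$ is the infimum of the norms of linear projections from $X$ onto $Y$. This infimum is attained, and a projection attaining it is called \emph{minimal}. In this paper $X=C[-1,1]$ and $Y=\PP_n$ is the space of algebraic polynomials of degree at most $n$. We write $\lambda_n=\lambda(\PP_n,C[-1,1])$. Every projection $P$ onto $\PP_n$ has the form
$$(Pf)(x)=\int_{-1}^1 f\,d\mu_x$$
for some measures $\mu_x$, and its norm is the maximum of the \emph{Lebesgue function} $\Lambda_P(x)=\|\mu_x\|$. We say that $P$ is \emph{carried} by a Borel set $Z$ if all the measures $\mu_x$ are concentrated on $Z$. The projections with a finite carrier are those of the form
\begin{equation}
\label{discrete}
Pf=f(t_1)p_1+\ldots+f(t_r)p_r, \qquad p_1,\ldots,p_r \in \PP_n.
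\end{equation}
They include Lagrange interpolation and discrete least squares, with arbitrary nodes and weights.

In the trigonometric case the situation is completely understood. The Fourier projection is minimal by a theorem of Lozinski \cite{lozinski}, and Cheney, Hobby, Morris, Schurer and Wulbert \cite{chmsw} proved that there is no other minimal projection. The algebraic case is one of the original problems of the theory (see the survey of Cheney and Price \cite{cheneyprice} from $1970$), and very little is known about it. For $n=1$ interpolation at the endpoints is minimal. Morris and Cheney \cite{morrischeney} proved in $1974$ that for $n \geq 2$ no interpolating projection is minimal, which excludes $r=n+1$ in \eqref{discrete}. Chalmers and Metcalf \cite{cmquadratic} found a minimal projection for $n=2$, whose measures have both atoms and a density. For $n \geq 3$ no minimal projection has been determined. Petras \cite{petras} proved that $\lambda_n \sim \frac{4}{\pi^2}\log n$ (see also \cite{petras2}), and Foucart and Lasserre \cite{foucart} computed bounds on $\lambda_n$ for $n \leq 12$. Their upper bounds come from projections of the form \eqref{discrete}. As far as we know, it has not been decided for any $n \geq 3$ whether such a projection can be minimal when the number of nodes is unrestricted.

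There is a dual question. Kobos and Lewicki \cite{koboslewicki} have recently established the $2$-strong uniqueness of various minimal projections in finite-dimensional complex spaces. One of their main tools is the Chalmers-Metcalf functional \cite{cmcharacterization}, which certifies minimality and which in finite dimension is a finite convex combination of norming pairs. One may ask if the minimality of a projection onto $\PP_n$ can also be certified at finitely many points. Other extremal problems for polynomials do have such finite descriptions. A best approximation is characterized by an alternation at $n+2$ points, and the optimal interpolating projection is characterized by the equality of finitely many local maxima of its Lebesgue function \cite{kilgore,deboorpinkus}.

Our main result answers both questions in the negative for all but finitely many $n$. By $\mu^{\ac}$ we denote the absolutely continuous part of a measure $\mu$.

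\begin{twr}
\label{twrmain}
For every $\varepsilon>0$ there exists $n_0(\varepsilon)$ with the following property. Let $n \geq n_0(\varepsilon)$, let $P$ be any minimal projection from the real or complex space $C[-1,1]$ onto $\PP_n$, and let $I \subseteq [-1,1]$ be an interval of length at least $\varepsilon$. Then the set of points $x \in I$ satisfying
$$\Lambda_P(x)=\lambda_n \qquad \text{and} \qquad |\mu_x^{\ac}|(I) \geq (1-\varepsilon)\lambda_n$$
has positive Lebesgue measure.
\end{twr}

The first condition is an exact equality. The theorem thus recovers a part of two properties of the Fourier projection, namely that it is an integral operator and that its Lebesgue function is constant, in a setting with no translation invariance. We record an immediate consequence.

\begin{cor}
\label{cormain}
For all sufficiently large $n$, every projection onto $\PP_n$ carried by a set of Lebesgue measure zero has norm strictly greater than $\lambda_n$. In particular, this is true for every projection of the form \eqref{discrete}, regardless of the number and the position of the nodes.
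\end{cor}

We do not give a numerical value of $n_0$, so the small degrees remain open. We also do not decide whether the minimal projection is unique.

The paper is organized as follows. In Section \ref{sectionkernels} we put the Chalmers-Metcalf duality in a convenient form. In Section \ref{sectionsecond} we derive second order conditions for minimality, which hold for every $n$. They come from moving a node and, at the same time, the zeros of the polynomial attached to it. The outcome is Theorem \ref{twrsecond}, which bounds the trace of a certain operator on $\PP_n$ in terms of the absolutely continuous parts of the projection and of its certificate. It remains to show that this trace is as large as the bound allows. For this purpose we prove in Section \ref{sectionlocal} that the kernel of a minimal projection is concentrated near the diagonal. In Section \ref{sectionmain} we compute the trace, prove Theorem \ref{twrmain} and deduce the statement about Chalmers-Metcalf functionals (Corollary \ref{corcm}).

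Until the proof of Theorem \ref{twrmain} the scalars are real and we use the substitution $x=\cos\theta$. Thus $X=C[0,\pi]$, with elements regarded as even $2\pi$-periodic functions, and $\PP_n=\lin\{e_0,\ldots,e_n\}$, where $e_k(\theta)=\cos k\theta$. Derivatives are taken with respect to $\theta$. We write $c_k(f)$ for the coefficient of $e_k$ in the Fourier series of $f$, so that $|c_k(f)| \leq 2\|f\|$ and $|c_k(f)| \leq \int_0^\pi|f|$. We put $S_nf=\sum_{k=0}^n c_k(f)e_k$ and $\ell_n=\frac{4}{\pi^2}\log n$. The classical estimate $\int_0^R \frac{|\sin y|}{y}\,dy=\frac{2}{\pi}\log R+O(1)$ for $R \geq 1$ gives
\begin{equation}
\label{upper}
\lambda_n \leq \|S_n\| \leq \ell_n+C.
\end{equation}
The letter $C$ denotes absolute constants. The symbols $O$ and $o$ refer to $n \to \infty$, unless another limit is indicated. They are uniform over all minimal projections and all dual pairs (defined below), but may depend on auxiliary parameters that are fixed independently of $n$.

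\section{Kernels of projections and the Chalmers-Metcalf operator}
\label{sectionkernels}

The material of this section is standard. Let $A: X \to \PP_n$ be a bounded operator. Represent the functionals $c_k \circ A$ by measures $m_k$ on $[0,\pi]$, and put $m=\sum_{k=0}^n|m_k|$ and $u_t=\sum_{k=0}^n \frac{dm_k}{dm}(t)e_k$. Then $u_t \in \PP_n$, we can assume that $0<\|u_t\| \leq 1$ for all $t$, and
$$(Af)(\theta)=\int f(t)u_t(\theta)\,dm(t).$$
We call $(u,m)$ the \emph{kernel} of $A$. The function $\Lambda_A(\theta)=\int|u_t(\theta)|\,dm(t)$ is continuous and its maximum is $\|A\|$. Bernstein's inequality bounds the norm of the functional $f \mapsto (Af)^{(j)}(\theta)$, and hence
\begin{equation}
\label{bernstein}
\int|u_t^{(j)}(\theta)|\,dm(t) \leq n^j\|A\|.
\end{equation}
For every linear map $T: \PP_n \to X$, the operator $AT$ on $\PP_n$ satisfies
\begin{equation}
\label{trace}
\tr(AT)=\sum_{k=0}^n\int c_k(u_t)(Te_k)(t)\,dm(t)=\int (Tu_t)(t)\,dm(t).
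\end{equation}

By a \emph{dual pair} we mean a linear operator $M: \PP_n \to \PP_n$ and a probability measure $\nu$ on $[0,\pi]$ such that
$$\tr(M)=\lambda_n \qquad \text{and} \qquad \|Mp\| \leq N(p):=\int|p|\,d\nu \quad \text{for all } p \in \PP_n.$$
Here $M$ plays the role of the Chalmers-Metcalf operator \cite{cmcharacterization} and $\nu$ is its Pietsch measure \cite{pietsch}. We include the short proof of existence.

\begin{lem}
\label{lemdual}
A dual pair exists. Every dual pair has the following properties.
\begin{enumerate}
\item For every $A: X \to \PP_n$ we have $|\tr(AM)| \leq \int\Lambda_A\,d\nu \leq \|A\|$.
\item If $P$ is a minimal projection with the kernel $(u,m)$, then $\Lambda_P=\lambda_n$ on $\supp\nu$ and
\begin{equation}
\label{contact}
(Mu_t)(t)=\|Mu_t\|=N(u_t) \quad \text{for $m$-almost every } t.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The distance from a projection $P$ to the space of operators $X \to \PP_n$ vanishing on $\PP_n$ is $\lambda_n$. Hence there is a functional $F$ of norm $1$ on $\mathcal{L}(X,\PP_n)$ which annihilates this space and satisfies $F(P)=\lambda_n$. Since $F(A)$ depends only on the restriction of $A$ to $\PP_n$, we have $F(A)=\tr(AM)$ for some $M: \PP_n \to \PP_n$, and $\tr(M)=\lambda_n$.

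Given $p_1,\ldots,p_r \in \PP_n$, choose points $t_i$ and signs $\epsilon_i$ with $\epsilon_i(Mp_i)(t_i)=\|Mp_i\|$. Applying $F$ to the operator $f \mapsto \sum\epsilon_if(t_i)p_i$ we get $\sum\|Mp_i\| \leq \|\sum|p_i|\|$. Thus the convex cone of functions $\sum(|p_i|-\|Mp_i\|)$ is disjoint from the open cone of strictly negative functions. A normalized separating functional is the required measure $\nu$.

For any dual pair, \eqref{trace} gives
$$|\tr(AM)|=\left|\int(Mu_t)(t)\,dm(t)\right| \leq \int N(u_t)\,dm(t)=\int\Lambda_A\,d\nu \leq \|A\|.$$
If $A$ is a minimal projection, then $\tr(AM)=\lambda_n=\|A\|$. Equality then holds throughout, which gives the second property.
\end{proof}

From now on $n \geq 1$, $P$ is a minimal projection with the kernel $(u,m)$, and $(M,\nu)$ is an arbitrary dual pair. We abbreviate
$$\lambda=\lambda_n, \qquad \Lambda=\Lambda_P, \qquad E=\{\theta \in [0,\pi]: \ \Lambda(\theta)=\lambda\}.$$
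The set $E$ is closed and contains $\supp\nu$.

\section{Second order conditions for a minimal projection}
\label{sectionsecond}

A simple zero of a polynomial $p_i$ in \eqref{discrete} produces a convex corner of the Lebesgue function, which therefore cannot have an interior maximum there. This observation is familiar from interpolation. We begin with two quantitative versions of it, valid for a general kernel.

\begin{lem}
\label{lemderivative}
For all real $\theta$ and $h$ we have
\begin{equation}
\label{taylor}
\int|u_t(\theta)+hu_t'(\theta)|\,dm(t) \leq \lambda+\tfrac12h^2n^2\lambda.
\end{equation}
If $\theta \in E$ and $w: [0,\pi] \to [0,1]$ is a Borel function, then
\begin{equation}
\label{derivative}
\int w(t)|u_t'(\theta)|\,dm(t) \leq n\left(2\lambda\int w(t)|u_t(\theta)|\,dm(t)\right)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
By Taylor's formula with the integral remainder and \eqref{bernstein}, the left-hand side of \eqref{taylor} is at most $\Lambda(\theta+h)+\frac12h^2n^2\lambda$. Now let $\theta \in E$ and $h>0$. We add the inequalities \eqref{taylor} for $h$ and $-h$ and use the identity
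\begin{equation}
\label{abs}
|a+b|+|a-b|-2|a|=2(|b|-|a|)_+.
\end{equation}
This gives $\int(h|u_t'(\theta)|-|u_t(\theta)|)_+\,dm(t) \leq \frac12h^2n^2\lambda$, and therefore
$$\int w(t)|u_t'(\theta)|\,dm(t) \leq \frac1h\int w(t)|u_t(\theta)|\,dm(t)+\frac h2n^2\lambda.$$
It remains to minimize over $h$.
\end{proof}

In the sense of distributions on $\mathbb{R}$ we have
$$|u_t|''=\sgn(u_t)u_t''+\kappa_t, \qquad \text{where} \quad \kappa_t=2\sum_{u_t(z)=0}|u_t'(z)|\delta_z.$$
In particular $\kappa_t$ depends measurably on $t$, and we can define a positive measure $\kappa=\int\kappa_t\,dm(t)$. Only simple zeros contribute to it. The points $0$ and $\pi$ are never simple zeros, as $u_t$ is even and periodic.

\begin{lem}
\label{lemcorner}
For every Borel set $Z \subseteq E$ we have $\kappa(Z) \leq n^2\lambda|Z|$, where $|Z|$ is the Lebesgue measure of $Z$. In particular, if $|Z|=0$, then for $m$-almost every $t$ the polynomial $u_t$ has no simple zero in $Z$.
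\end{lem}

\begin{proof}
By \eqref{bernstein} the distribution $\Lambda''-\kappa$ is a function bounded in modulus by $n^2\lambda$. Hence for $\theta \in E$ and $h>0$ we have
\begin{equation}
\label{tent}
\int(h-|y-\theta|)_+\,d\kappa(y) \leq \Lambda(\theta+h)+\Lambda(\theta-h)-2\Lambda(\theta)+n^2\lambda h^2 \leq n^2\lambda h^2.
\end{equation}
Using this with $2h$ in place of $h$, we see that an interval of length $h$ which meets $E$ has $\kappa$-measure at most $4n^2\lambda h$. Thus the restriction of $\kappa$ to $E$ is absolutely continuous. If we divide \eqref{tent} by $h^2$ and let $h \to 0$ at a Lebesgue point of its density, we find that this density is at most $n^2\lambda$ almost everywhere.
\end{proof}

Let $\nu'(z)$ be the derivative of the distribution function of $\nu$ at $z \in (0,\pi)$, if it exists and is finite, and let $\nu'(z)=0$ for all other real $z$. Then $\nu'$ is the density of $\nu^{\ac}$ and it vanishes outside $E$. The points of $(0,\pi)$ with no finite derivative form a Lebesgue null subset of $E$. By Lemma \ref{lemcorner} we can therefore discard an $m$-null set and assume that, for every $t$ under consideration, \eqref{contact} holds and the finite derivative exists at all simple zeros of $u_t$ in $(0,\pi)$. Put
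$$Q(t)=\int\nu'(z)\sin^2z\,d\kappa_t(z), \qquad \Omega=\{t: \ Q(t)>0\}.$$
Lemma \ref{lemcorner} also gives
\begin{equation}
\label{intq}
\int Q\,dm=\int_E\nu'(z)\sin^2z\,d\kappa(z) \leq n^2\lambda\int\sin^2\theta\,d\nu^{\ac}(\theta).
\end{equation}
The next lemma explains the role of the set $\Omega$.

\begin{lem}
\label{lemac}
The restriction of $m$ to $\Omega$ is absolutely continuous.
\end{lem}

\begin{proof}
For $t \in \Omega$ choose a simple zero $z(t) \in E$ of $u_t$ with $\nu'(z(t))>0$. For every sufficiently small $c>0$, depending on $t$, we have
\begin{equation}
\label{uniform}
|u_t'| \geq c \ \text{ on } [z(t)-c,z(t)+c], \qquad \nu\left(\left[z(t)+\tfrac h3,z(t)+\tfrac{2h}3\right]\right) \geq ch \ \text{ for } 0<h \leq c.
\end{equation}
Hence $\Omega$ is a countable union of sets $\Omega_0$ with the following properties: \eqref{uniform} holds on $\Omega_0$ with a common $c$, the sign of $u_t'(z(t))$ is constant on $\Omega_0$, and the set $z(\Omega_0)$ has diameter at most $c$. We claim that the map $t \mapsto z(t)$ is Lipschitz on each $\Omega_0$.

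Let $s,t \in \Omega_0$ and suppose that $h=z(s)-z(t)>0$. On the middle third of $[z(t),z(s)]$ the polynomials $u_t$ and $u_s$ have opposite signs and moduli at least $ch/3$. Consequently
$$N(u_t)+N(u_s)-N(u_t+u_s) \geq \tfrac23c^2h^2.$$
On the other hand, by \eqref{contact} the polynomial $Mu_s$ attains its maximum over $\mathbb{R}$ at $s$, and its second derivative is bounded by $n^2$. Hence
$$N(u_t+u_s) \geq (Mu_t)(t)+(Mu_s)(t) \geq N(u_t)+N(u_s)-\tfrac12n^2(t-s)^2.$$
It follows that $h \leq n|t-s|/c$, as claimed.

Now let $Z \subseteq \Omega$ be a Lebesgue null set. By the claim, $z(Z)$ is contained in a Borel subset of $E$ of measure zero. For each $t \in Z$ the polynomial $u_t$ has a simple zero in this set, so $m(Z)=0$ by Lemma \ref{lemcorner}.
\end{proof}

To move the zeros of $u_t$ we use the operators
$$(Bp)(\theta)=\sin\theta\,p'(\theta), \qquad (Dp)(\theta)=n\cos\theta\,p(\theta)-\sin\theta\,p'(\theta),$$
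defined on all cosine polynomials. With the convention $e_{-1}=e_1$ we have
\begin{equation}
\label{basis}
Be_k=\frac k2(e_{k+1}-e_{k-1}), \qquad De_k=\frac{n-k}2e_{k+1}+\frac{n+k}2e_{k-1}.
\end{equation}
In particular $D$ maps $\PP_n$ into itself. In the variable $x$ it is the operator $(1-x^2)\frac{d}{dx}+nx$, which generates the natural action on $\PP_n$ of the M\"obius maps fixing $\pm1$. It will serve as a substitute for translations.

\begin{lem}
\label{lemmixed}
For $m$-almost every $t$ we have $|(MDu_t)'(t)|^2 \leq n^2N(u_t)Q(t)$.
\end{lem}

\begin{proof}
Fix $t$ and write $u=u_t$, $v=Du$. We first prove that
\begin{equation}
\label{curvature}
\lim_{h \to 0^+}\frac{N(u+hv)+N(u-hv)-2N(u)}{h^2}=Q(t).
\end{equation}
By \eqref{abs} the numerator is equal to $2\int(h|v|-|u|)_+\,d\nu$. At a zero of $u$ of order $j$ the polynomial $v$ vanishes to order at least $j-1$. Hence, as $h \to 0^+$, the integrand is supported within distance $O(h)$ from the zeros of $u$, and we can treat each zero $z \in [0,\pi]$ separately.

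If $z$ is a multiple zero, then near $z$ the integrand is $O(h^2)$, and it vanishes at $z$ itself. The $\nu$-measure of a punctured neighbourhood of $z$ tends to $0$ with its radius, so the contribution of $z$ is $o(h^2)$.

If $z$ is a simple zero, we substitute $\theta=z+hy$. The measures $Z \mapsto h^{-1}\nu(z+hZ)$ converge weakly on bounded intervals to $\nu'(z)\,dy$. Thus the contribution of $z$, divided by $h^2$, tends to
$$2\nu'(z)\int_{\mathbb{R}}(|v(z)|-|u'(z)||y|)_+\,dy=\frac{2\nu'(z)v(z)^2}{|u'(z)|}=2\nu'(z)|u'(z)|\sin^2z.$$
This proves \eqref{curvature}.

For any real $a$ we have $N(u \pm hv) \geq (M(u \pm hv))(t \pm ah)$. We add these two inequalities, subtract the equality $2N(u)=2(Mu)(t)$, divide by $h^2$ and let $h \to 0^+$. By Bernstein's inequality we obtain
$$Q(t) \geq a^2(Mu)''(t)+2a(Mv)'(t) \geq -a^2n^2N(u)+2a(Mv)'(t).$$
As this is true for every $a$, the conclusion follows.
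\end{proof}

We can now state the main result of this section.

\begin{twr}
\label{twrsecond}
Let
$$\alpha=\frac1\lambda\int_\Omega N(u_t)\sin^2t\,dm(t), \qquad \beta=\int\sin^2\theta\,d\nu^{\ac}(\theta).$$
Then $|\tr(PBMD)| \leq n^2\lambda\sqrt{\alpha\beta}$.
\end{twr}

\begin{proof}
By \eqref{trace} we have $\tr(PBMD)=\int(MDu_t)'(t)\sin t\,dm(t)$. By Lemma \ref{lemmixed} the modulus of this integral is at most $n\int_\Omega\sqrt{N(u_t)Q(t)}\sin t\,dm(t)$. It remains to apply the Cauchy-Schwarz inequality and \eqref{intq}.
\end{proof}

Thus $\tr(PBMD)=0$ whenever $P$ is carried by a null set or $E$ is a null set. This is true for every $n$. The rest of the paper is devoted to computing this trace for large $n$.

\section{Localization of the kernel of a minimal projection}
\label{sectionlocal}

The operator $B$ raises the degree, so the trace in Theorem \ref{twrsecond} involves the unknown polynomial $Pe_{n+1}$. We shall control such terms by the function
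$$\Phi(\theta)=\int|\theta-t||u_t(\theta)|\,dm(t), \qquad \theta \in [0,\pi],$$
which measures how far the kernel is spread from the diagonal. We estimate its mean first with respect to the Lebesgue measure and then with respect to $\nu$. Put $\Phi_0=\int_0^\pi\Phi(\theta)\,d\theta$.

\begin{lem}
\label{lemedge}
For $j \geq 1$ and $0 \leq l \leq n$ we have
$$|(Pe_{n+j})(\theta)| \leq 1+2j^2\Phi(\theta), \qquad \int|c_{n-l}(u_t)|\,dm(t) \leq 2(l+1)^2\Phi_0.$$
\end{lem}

\begin{proof}
Let $U_j(\theta)=\sin((j+1)\theta)/\sin\theta$. Then $\|U_j'\| \leq j(j+1)$ by Bernstein's inequality. The three-term recurrence for cosines gives
$$e_{n+j}=U_je_n-U_{j-1}e_{n-1}, \qquad e_{n-l}=U_{l+1}e_{n+1}-U_le_{n+2}.$$
For a fixed $\theta$, the polynomial $p=U_j(\theta)e_n-U_{j-1}(\theta)e_{n-1}$ satisfies $Pp=p$, $|p(\theta)| \leq 1$ and $|e_{n+j}(t)-p(t)| \leq 2j^2|t-\theta|$. This proves the first inequality. For a fixed $t$, the function $q=U_{l+1}(t)e_{n+1}-U_l(t)e_{n+2}$ is orthogonal to $\PP_n$. Hence
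$$|c_{n-l}(u_t)| \leq \int_0^\pi|e_{n-l}-q||u_t|\,d\theta \leq 2(l+1)^2\int_0^\pi|\theta-t||u_t(\theta)|\,d\theta,$$
and the second inequality follows by integration.
\end{proof}

The following lemma is a localized form of the averaging argument behind the theorem of Lozinski. Its second assertion, with an error $o(\log n)$, is the result of Petras \cite{petras}. We need a bounded error, which we obtain by letting $\Phi_0$ bound itself.

\begin{lem}
\label{lemmean}
We have $\Phi_0 \leq C$ and $\lambda \geq \ell_n-C$.
\end{lem}

\begin{proof}
The intervals $[d,2d]$ and $[\pi-2d,\pi-d]$, where $d=\frac\pi4,\frac\pi8,\ldots$, cover $(0,\pi)$. Let $I$ be one of them. Take a smooth probability density $\chi$, supported within distance $d/2$ from $I$, such that $\chi \geq \frac1{2d}$ on $I$ and $\|\chi^{(5)}\| \leq Cd^{-6}$. The numbers $b_l=\int_0^\pi\chi e_l\,d\theta$ then satisfy
\begin{equation}
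\label{decay}
|b_l| \leq \min\{1,C(ld)^{-5}\} \quad \text{for } l \geq 1.
\end{equation}
Put $\delta=d^5/(2+\Phi_0) \leq d/2$, and let $s$ be the $2\pi$-periodic function given for $|y| \leq \pi$ by
$$s(y)=\left(1-\frac{|y|}\delta\right)_+\sgn(\sin n|y|).$$
We shall estimate from both sides the quantity
$$R=\int\int_0^\pi s(\theta-t)\chi(\theta)u_t(\theta)\,d\theta\,dm(t).$$
Since $|s(y)| \leq 1-|y|/\pi$ for $|y| \leq \pi$, we have
\begin{equation}
\label{rupper}
R \leq \lambda-\frac1\pi\int_0^\pi\chi\Phi\,d\theta.
\end{equation}

For the lower bound, extend $\chi$ to an even function. The inner integral in the definition of $R$ does not change if it is taken over $[-\pi,\pi]$, because $\chi$ vanishes within distance $\delta$ from $0$ and $\pm\pi$. This integral is therefore a convolution. Expanding the smooth function $\chi u_t$ in its Fourier series we get
$$R=\sum_{k=0}^\infty a_kc_k(\chi Pe_k), \qquad \text{where} \quad a_k=\int_{-\pi}^\pi s(y)\cos ky\,dy, \quad |a_k| \leq \delta.$$
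We have $c_0(\chi)=\frac1\pi$ and $c_k(\chi e_k)=\frac1\pi(1+b_{2k})$ for $1 \leq k \leq n$. Moreover, $\sum_{k \geq 1}|a_kb_{2k}| \leq C\delta/d \leq C$ by \eqref{decay}, and $\sum_{k=0}^n\cos ky$ differs from $\frac{\sin ny}y$ by at most $C$ for $|y| \leq \pi$. Hence the terms with $k \leq n$ have the sum at least
$$\frac2\pi\int_0^\delta\left(1-\frac y\delta\right)\frac{|\sin ny|}y\,dy-C \geq \frac4{\pi^2}\log(n\delta)-C.$$
(For $n\delta<1$ the last inequality is trivial.)

For $j \geq 1$, all coefficients of $Pe_{n+j} \in \PP_n$ are bounded by $Cj^2(1+\Phi_0)$, by Lemma \ref{lemedge}. Since $c_{n+j}(\chi e_k)=\frac1\pi(b_{n+j-k}+b_{n+j+k})$ for $k \leq n$, it follows that
$$|c_{n+j}(\chi Pe_{n+j})| \leq Cj^2(1+\Phi_0)\sum_{l \geq j}|b_l| \leq Cj^{-2}d^{-5}(1+\Phi_0).$$
By the choice of $\delta$, the terms with $k>n$ contribute at most $C$ in modulus. Together with \eqref{rupper} this gives
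\begin{equation}
\label{selfbound}
\frac1\pi\int_0^\pi\chi\Phi\,d\theta \leq \lambda-\ell_n+\frac4{\pi^2}\log\frac{2+\Phi_0}{d^5}+C.
\end{equation}
In view of \eqref{upper} we obtain $\int_I\Phi\,d\theta \leq Cd\left(1+\log\frac1d+\log(2+\Phi_0)\right)$. Summing over all the intervals $I$ we get $\Phi_0 \leq C+C\log(2+\Phi_0)$. As $\Phi_0$ is finite, this implies $\Phi_0 \leq C$. Now \eqref{selfbound} with $d=\pi/4$ yields $\lambda \geq \ell_n-C$.
\end{proof}

In particular $\lambda \to \infty$. We note one more consequence. If $\chi$ is a fixed cosine polynomial of degree $K$, then $\chi u_t-S_n(\chi u_t)$ depends linearly on the $K$ highest coefficients of $u_t$, with bounds independent of $n$. Lemmas \ref{lemedge} and \ref{lemmean} therefore give
\begin{equation}
\label{overflow}
\int\|\chi u_t-S_n(\chi u_t)\|\,dm(t)=O(1).
\end{equation}

Next we show that $\nu$ is present in every interval.

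\begin{lem}
\label{lemcharge}
For every non-degenerate interval $J \subseteq [0,\pi]$ there exists $c_J>0$ such that $\nu(J) \geq c_J$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
For $1 \leq K \leq n$ consider the de la Vall\'ee Poussin mean
$$Vf=\frac{S_nf+\ldots+S_{n+K}f}{K+1}=S_nf+\sum_{j=1}^K\left(1-\frac j{K+1}\right)c_{n+j}(f)e_{n+j}.$$
It is the convolution with
$$\frac{\sin\left(\left(n+\frac{K+1}2\right)y\right)\sin\left(\frac{K+1}2y\right)}{2\pi(K+1)\sin^2\frac y2}.$$
For $|y| \leq 1/K$ we use the inequality $|\sin\frac{K+1}2y| \leq (K+1)|\sin\frac y2|$, and for $1/K \leq |y| \leq \pi$ we bound the kernel by $C/(Ky^2)$. This gives the well-known estimate $\|V\| \leq \ell_n-\frac4{\pi^2}\log K+C$. By Lemma \ref{lemmean} we can fix $K$ so that $\|V\| \leq \lambda-2$ for all $n \geq K$.

The closure $\Gamma$ of $\{e^{\pm i\theta}: \ \theta \in [0,\pi] \setminus J\}$ is a proper subset of the unit circle. By Runge's theorem there are polynomials $h_1,\ldots,h_K$ with $|h_j(\zeta)-\zeta^{-j}| \leq \frac1{2K}$ on $\Gamma$. As $\Gamma$ is invariant under conjugation, we can take them with real coefficients. For large $n$ the functions
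$$q_j(\theta)=\re\left(e^{in\theta}h_j(e^{-i\theta})\right)$$
belong to $\PP_n$. They are bounded independently of $n$ and satisfy $|q_j-e_{n+j}| \leq \frac1{2K}$ on $[0,\pi] \setminus J$.

Replacing $e_{n+j}$ by $q_j$ in the formula for $V$, we get a projection $P_1$ onto $\PP_n$. Its Lebesgue function is at most $\lambda-1$ outside $J$ and at most $\lambda-1+C_J$ on $J$, where $C_J>0$ depends only on $J$. By Lemma \ref{lemdual} we have $\lambda=\tr(P_1M) \leq \lambda-1+C_J\nu(J)$, and the proof is finished.
\end{proof}

At this stage $\nu$ could still be singular, so Lemma \ref{lemmean} says nothing directly about the $\nu$-mean of $\Phi$. To estimate it we cut off polynomials without raising their degree, which is possible after a slight dilation.

\begin{lem}
\label{lemlocal}
We have $\int\Phi\,d\nu=o(\lambda)$.
\end{lem}

\begin{proof}
Fix $0<\eta<1$. We claim that every $a \in [0,\pi]$ has a relatively open neighbourhood $O_a \subseteq [0,\pi] \cap (a-\eta,a+\eta)$, independent of $n$, such that for large $n$ there is a linear operator $W_a: \PP_n \to \PP_n$ satisfying
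\begin{align}
|(W_ap)(t)| &\leq \left(\mathbf{1}_{\{|t-a|<\eta\}}+2\eta\right)\|p\| && \text{for } t \in [0,\pi], \label{w1}\\
|(W_ap)(\theta)-p(\theta)| &\leq 2\eta\|p\| && \text{for } \theta \in O_a. \label{w2}
\end{align}
For a positive integer $k$ let
$$F(y)=\left(\frac{\sin(ky/2)}{ky/2}\right)^2, \qquad G(y)=\sum_{l \in \mathbb{Z}}F(y+2\pi l)=\left(\frac{\sin(ky/2)}{k\sin(y/2)}\right)^2 \leq 1.$$
Choose $k$ so large that $G(y) \leq \eta$ for $\eta \leq |y| \leq \pi$. If $0<a<\pi$, we also require that $G(\theta+a) \leq \eta$ for all $\theta \in [0,\pi]$. For $n>k$ put
$$(Wp)(\theta)=\sum_{l \in \mathbb{Z}}F(y_l)\,p\left(a+\left(1-\tfrac kn\right)y_l\right), \qquad \text{where } y_l=\theta-a+2\pi l.$$
The Fourier transform of $F$ is supported in $[-k,k]$, while the frequencies of $y \mapsto p(a+(1-\frac kn)y)$ do not exceed $n-k$ in modulus. Hence the periodization $Wp$ is a trigonometric polynomial of degree at most $n$. Clearly $|(Wp)(\theta)| \leq G(\theta-a)\|p\|$. Applying Bernstein's inequality to the term with $l=0$, we also get
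$$|(Wp)(\theta)-p(\theta)| \leq \left(k|\theta-a|+2(1-F(\theta-a))\right)\|p\|.$$
If $a \in \{0,\pi\}$, then $Wp$ is even and we take $W_a=W$. Otherwise we take $(W_ap)(\theta)=(Wp)(\theta)+(Wp)(-\theta)$. In both cases the claim follows.

Choose points $a_1,\ldots,a_r$ such that the sets $O_{a_i}$ cover $[0,\pi]$. Take non-negative cosine polynomials $\chi_1,\ldots,\chi_r$ with the sum $1$, such that $\chi_i \leq \eta/r$ on $[0,\pi] \setminus O_{a_i}$. One can use the Bernstein polynomials, in the variable $\cos\theta$, of a continuous partition of unity. Let $K \geq 1$ bound their degrees. The operator
$$T=\sum_{i=1}^r\chi_i(W_{a_i}-\mathrm{Id}): \ \PP_n \to \PP_{n+K}$$
satisfies $\|T\| \leq 6\eta$, by \eqref{w2} and the bound $\|W_{a_i}-\mathrm{Id}\| \leq 4$.

We first show that $\tr(MS_nT)$ is small. Let $v$ be the de la Vall\'ee Poussin kernel whose Fourier coefficients $\widehat v(j) \in [0,1]$ are equal to $1$ for $|j| \leq K$ and to $0$ for $|j| \geq 2K$. The convolution with $v$ has norm at most $3$. Let $H$ be the identity minus the convolution with $2v(y)\cos ny$. Then $\|H\| \leq 7$, and for $n>2K$ we have $He_j=(1-\widehat v(j-n))e_j$. Thus $H$ maps $\PP_{n+K}$ into $\PP_n$, and for $q \in \PP_{n+K}$ we have
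$$S_nq=Hq+\sum_{n-2K<j \leq n}\widehat v(j-n)c_j(q)e_j.$$
By Lemma \ref{lemdual} applied to $HTP$, and since $\|M\| \leq 1$, we obtain
$$|\tr(MS_nT)| \leq \|HTP\|+\sum_{n-2K<j \leq n}|c_j(TMe_j)| \leq 42\eta\lambda+O(1).$$

On the other hand, by the cyclicity of the trace and by \eqref{trace}, \eqref{w1} and \eqref{overflow},
\begin{align*}
\lambda+\tr(MS_nT)&=\sum_{i=1}^r\int\left(W_{a_i}MS_n(\chi_iu_t)\right)(t)\,dm(t)\\
&\leq \sum_{i=1}^r\int\left(\mathbf{1}_{\{|t-a_i|<\eta\}}+2\eta\right)N(\chi_iu_t)\,dm(t)+O(1)\\
&\leq \iint\left(\mathbf{1}_{\{|\theta-t|<2\eta\}}+3\eta\right)|u_t(\theta)|\,d\nu(\theta)\,dm(t)+O(1).
\end{align*}
The measure $|u_t(\theta)|\,d\nu(\theta)\,dm(t)$ has total mass $\lambda$. By the last two estimates it gives mass at most $45\eta\lambda+O(1)$ to the set $\{|\theta-t| \geq 2\eta\}$. Hence $\int\Phi\,d\nu \leq (2+45\pi)\eta\lambda+O(1)$. Since $\lambda \to \infty$ and $\eta$ is arbitrary, the conclusion follows.
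\end{proof}

\section{The absolutely continuous part of a minimal projection}
\label{sectionmain}

In this section we show that the inequality of Theorem \ref{twrsecond} is asymptotically an equality, with $\alpha$ and $\beta$ as large as they can be. Put
$$\sigma=\int\sin^2\theta\,d\nu(\theta).$$

\begin{lem}
\label{lemtrace}
We have $\tr(PBMD)=n^2\lambda(\sigma+o(1))$.
\end{lem}

\begin{proof}
Let $\omega=Pe_{n+1}$. By \eqref{basis}, for $p \in \PP_n$ we have
$$PBp=S_nBp+\frac n2c_n(p)\omega, \qquad DS_nBp=S_nDBp-\frac{n(2n+1)}4c_n(p)e_n.$$
Consequently
\begin{equation}
\label{split}
\tr(PBMD)=\tr(MS_nDB)+\frac n2c_n(MD\omega)+O(n^2).
\end{equation}

We start with the term containing $\omega$. Fix $\theta \in E$ and let $q=2\cos\theta\,e_n-e_{n-1} \in \PP_n$. Then $e_{n+1}(t)=q(t)+2(\cos t-\cos\theta)e_n(t)$, so that
$$\omega=q+2\int(\cos t-\cos\theta)e_n(t)u_t\,dm(t).$$
We evaluate this polynomial and its derivative at $\theta$, and we use \eqref{derivative} with $w(t)=|t-\theta|/\pi$. This gives
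$$|\omega(\theta)| \leq 3+2\Phi(\theta), \qquad |\omega'(\theta)| \leq 3n+2n\sqrt{2\pi\lambda\Phi(\theta)}.$$
Since $\supp\nu \subseteq E$, Lemma \ref{lemlocal} and the Cauchy-Schwarz inequality yield
\begin{equation}
\label{omega}
|c_n(MD\omega)| \leq 2N(D\omega) \leq 2\int(n|\omega|+|\omega'|)\,d\nu=o(n\lambda).
\end{equation}

We turn to the main term. A direct calculation shows that
$$DBp=-\sin^2\theta\,p''+(n-1)\sin\theta\cos\theta\,p'=n^2T_1p-n^2T_2p+(n-1)T_3p,$$
where the operators $T_i: \PP_n \to \PP_{n+2}$ are given by
$$T_1p=\sin^2\theta\,p, \qquad T_2p=\sin^2\theta\,(p+n^{-2}p''), \qquad T_3p=\sin\theta\cos\theta\,p'.$$
We consider them one by one.

If $\chi$ is either $\sin^2\theta$ or $\cos^2\theta$, then \eqref{trace} and \eqref{overflow} show that the trace of $p \mapsto MS_n(\chi p)$ is at most
$$\int N(\chi u_t)\,dm(t)+O(1)=\lambda\int\chi\,d\nu+O(1).$$
These two traces add up to $\tr(M)=\lambda$. Hence both estimates are equalities up to $O(1)$, and $\tr(MS_nT_1)=\lambda\sigma+O(1)$.

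Let $L$ be the Fej\'er operator, given by $Le_k=(1-\frac kn)_+e_k$, so that $\|L\|=1$. For $p \in \PP_n$ we have $p+n^{-2}p''=(2L-L^2)p$. The operator $S_n$ has norm at most $5$ on $\PP_{n+2}$. Thus $S_nT_2$ extends to an operator from $X$ to $\PP_n$ of norm at most $15$, and $|\tr(MS_nT_2)| \leq 15$ by Lemma \ref{lemdual}.

Finally, $\|T_3u_t-S_nT_3u_t\| \leq n(|c_n(u_t)|+|c_{n-1}(u_t)|)$, and the integral of the right-hand side is at most $Cn$ by Lemmas \ref{lemedge} and \ref{lemmean}. For real $h$ we use \eqref{trace}, and then \eqref{taylor} with $h\sin\theta\cos\theta$ in place of $h$, to get
$$\lambda+h\tr(MS_nT_3) \leq \int N(u_t+hT_3u_t)\,dm(t)+Cn|h| \leq \lambda+\tfrac12h^2n^2\lambda+Cn|h|.$$
Letting $h \to 0$ from both sides we obtain $|\tr(MS_nT_3)| \leq Cn$.

Altogether $\tr(MS_nDB)=n^2\lambda\sigma+O(n^2)$. As $\lambda \to \infty$, the lemma follows from \eqref{split} and \eqref{omega}.
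\end{proof}

Combining this with the second order conditions, we see that both singular parts are negligible away from the endpoints.

\begin{twr}
\label{twrsingular}
We have
$$\int\sin^2\theta\,d(\nu-\nu^{\ac})(\theta)=o(1) \qquad \text{and} \qquad \int_{[0,\pi] \setminus \Omega}N(u_t)\sin^2t\,dm(t)=o(\lambda).$$
Moreover, for every non-degenerate closed interval $J \subseteq (0,\pi)$ we have $\nu^{\ac}(J) \geq c_J/2$ for all sufficiently large $n$.
\end{twr}

\begin{proof}
Since $|\sin^2t-\sin^2\theta| \leq |t-\theta|$, Lemma \ref{lemlocal} gives
\begin{equation}
\label{total}
\frac1\lambda\int N(u_t)\sin^2t\,dm(t)=\sigma+o(1).
\end{equation}
Thus the numbers from Theorem \ref{twrsecond} satisfy $\alpha \leq \sigma+o(1)$ and $\beta \leq \sigma$. On the other hand, that theorem and Lemma \ref{lemtrace} imply
$$\alpha+\beta \geq 2\sqrt{\alpha\beta} \geq 2\sigma-o(1).$$
Hence $\alpha=\sigma+o(1)$ and $\beta=\sigma+o(1)$. Together with \eqref{total} this proves the two equalities. The last assertion follows from the first equality and Lemma \ref{lemcharge}.
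\end{proof}

\begin{proof}[Proof of Theorem \ref{twrmain}]
We first consider the real case. There is a finite family of non-degenerate closed subintervals of $(-1,1)$, depending only on $\varepsilon$, such that every interval of length at least $\varepsilon$ in $[-1,1]$ contains one of them. The substitution $x=\cos\theta$ preserves null sets in both directions. It is therefore enough to prove the assertion in the variable $\theta$, for one fixed closed interval $I \subseteq (0,\pi)$.

Let $J$ be the middle third of $I$ and put
$$g(\theta)=\int_{[0,\pi] \setminus (I \cap \Omega)}|u_t(\theta)|\,dm(t).$$
Choose $c>0$, depending only on $I$, such that $\sin^2t \geq c$ on $I$ and $|\theta-t| \geq c$ for $\theta \in J$, $t \notin I$. By Lemma \ref{lemlocal} and Theorem \ref{twrsingular} we have
$$\int_Jg\,d\nu \leq \frac1c\int\Phi\,d\nu+\frac1c\int_{[0,\pi] \setminus \Omega}N(u_t)\sin^2t\,dm(t)=o(\lambda).$$
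Hence the set $\{\theta \in J: \ g(\theta)>\varepsilon\lambda\}$ has $\nu$-measure $o(1)$. At the same time $\nu^{\ac}(J \cap E)=\nu^{\ac}(J) \geq c_J/2$. It follows that for large $n$ the set
$$\{\theta \in J \cap E: \ g(\theta) \leq \varepsilon\lambda\}$$
has positive $\nu^{\ac}$-measure, and so also positive Lebesgue measure. Let $\theta$ belong to this set. Then $\Lambda(\theta)=\lambda$. By Lemma \ref{lemac}, the restriction of the measure $u_t(\theta)\,dm(t)$ to $I \cap \Omega$ is absolutely continuous, and its total variation is $\lambda-g(\theta) \geq (1-\varepsilon)\lambda$. This finishes the real case.

Now consider the complex scalars. The measures of a real projection define a complex projection with the same Lebesgue function. Conversely, if the measures $\mu_x$ define a complex projection $P$, then the measures $\re\mu_x$ define a real projection $P_0$ with $\Lambda_{P_0} \leq \Lambda_P$. Thus $\lambda_n$ is the same for both fields, and $P_0$ is minimal whenever $P$ is. Since $\Lambda_{P_0} \leq \Lambda_P \leq \lambda_n$ and $|(\re\mu_x)^{\ac}| \leq |\mu_x^{\ac}|$, the assertion for $P_0$ implies the assertion for $P$.
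\end{proof}

We finish with the consequence for Chalmers-Metcalf functionals. These are the functionals $F$ of norm $1$ on $\mathcal{L}(C[-1,1],\PP_n)$ which take the value $\lambda_n$ on every projection. As the operators need not attain their norms, the first member of a norming pair is allowed to lie in the bidual.

\begin{cor}
\label{corcm}
For all sufficiently large $n$, no Chalmers-Metcalf functional for $\PP_n$ in the real or complex space $C[-1,1]$ has the form
$$F(A)=\sum_j\gamma_j(A^{**}g_j)(x_j),$$
where the sum is finite or countable, $\gamma_j \geq 0$, $\sum_j\gamma_j=1$, $x_j \in [-1,1]$ and $g_j$ belong to the unit ball of $C[-1,1]^{**}$.
\end{cor}

\begin{proof}
Suppose that $F$ has this form. It annihilates the operators vanishing on $\PP_n$, as these are differences of projections. Hence for real operators $A$ we have $\re F(A)=\tr(AM)$, where $M$ is a real operator on $\PP_n$ with $\tr(M)=\lambda_n$. Taking $Af=f(t)p$ we obtain $|(Mp)(t)| \leq \sum_j\gamma_j|p(x_j)|$ for all $t$. Thus, after the substitution $x=\cos\theta$, the operator $M$ and the measure $\sum_j\gamma_j\delta_{x_j}$ form a dual pair with $\nu^{\ac}=0$. For large $n$ this contradicts Theorem \ref{twrsingular}.
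\end{proof}

Some restriction on the degree is necessary, as the case $n=1$ shows. We do not know if Corollary \ref{cormain} is true for every $n \geq 2$. By Theorem \ref{twrsecond} and Lemma \ref{lemac} it would be enough to prove that $\tr(PBMD) \neq 0$, but we are able to do this only for large $n$. We also do not know if the set on which the Lebesgue function attains its maximum has to contain an interval.

\begin{thebibliography}{99}

\bibitem{deboorpinkus} C. de Boor, A. Pinkus, \emph{Proof of the conjectures of Bernstein and Erd\H{o}s concerning the optimal nodes for polynomial interpolation}, J. Approx. Theory \textbf{24} (1978), 289--303.

\bibitem{cmquadratic} B.L. Chalmers, F.T. Metcalf, \emph{Determination of a minimal projection from $C[-1,1]$ onto the quadratics}, Numer. Funct. Anal. Optim. \textbf{11} (1990), 1--10.

\bibitem{cmcharacterization} B.L. Chalmers, F.T. Metcalf, \emph{A characterization and equations for minimal projections and extensions}, J. Operator Theory \textbf{32} (1994), 31--46.

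\bibitem{chmsw} E.W. Cheney, C.R. Hobby, P.D. Morris, F. Schurer, D.E. Wulbert, \emph{On the minimal property of the Fourier projection}, Trans. Amer. Math. Soc. \textbf{143} (1969), 249--258.

\bibitem{cheneyprice} E.W. Cheney, K.H. Price, \emph{Minimal projections}, in: Approximation Theory (Lancaster, 1969), Academic Press, London, 1970, 261--289.

\bibitem{foucart} S. Foucart, J.B. Lasserre, \emph{Determining projection constants of univariate polynomial spaces}, J. Approx. Theory \textbf{235} (2018), 74--91.

\bibitem{kilgore} T.A. Kilgore, \emph{A characterization of the Lagrange interpolating projection with minimal Tchebycheff norm}, J. Approx. Theory \textbf{24} (1978), 273--288.

\bibitem{koboslewicki} T. Kobos, G. Lewicki, \emph{$2$-strong uniqueness of a best approximation and of minimal projections in complex polytope norms and their duals}, arXiv preprint (2025).

\bibitem{lozinski} S.M. Lozinski, \emph{On a class of linear operations}, Dokl. Akad. Nauk SSSR \textbf{61} (1948), 193--196.

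\bibitem{morrischeney} P.D. Morris, E.W. Cheney, \emph{On the existence and characterization of minimal projections}, J. Reine Angew. Math. \textbf{270} (1974), 61--76.

\bibitem{petras} K. Petras, \emph{On the minimal norms of polynomial projections}, J. Approx. Theory \textbf{62} (1990), 206--212.

\bibitem{petras2} K. Petras, \emph{Duality and lower bounds for relative projection constants}, J. Approx. Theory \textbf{81} (1995).

\bibitem{pietsch} A. Pietsch, \emph{Absolut $p$-summierende Abbildungen in normierten R\"aumen}, Studia Math. \textbf{28} (1967), 333--353.

\end{thebibliography}

\end{document}
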